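\documentclass[pra,amsmath,amssymb,nofootinbib,onecolumn,notitlepage]{revtex4-1}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eK}{\mathsf{K}}
\newcommand{\eE}{\mathsf{E}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title{Thermodynamics of one-dimensional SU($N_f$) fermions with attractive interactions at large $N_f$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Experiments with atoms of high nuclear spin raise the question of how the thermodynamics of a Fermi gas depends on the number of flavors $N_f$. We determine the pressure, the density, and Tan's contact of one-dimensional SU($N_f$) fermions with a contact attraction $g$ in the limit $N_f\to\infty$ at fixed $G=(N_f-1)g$, for every temperature $T>0$ and chemical potential $\mu$. We prove that the pressure per flavor is a nonincreasing function of $N_f$, so that the SU(2) gas bounds all the others at every fugacity, and that it reaches its limit with an error $O(N_f^{-2/3})$. The proof works in the continuum and in infinite volume, and it does not use the Bethe ansatz. The limit is the maximum of an explicit function of three band edges. It equals the pressure of the uniform Hartree gas for all $\mu$ if and only if $G/\sqrt T$ is at most a constant $\Lambda_c\simeq5.6$, which we give in closed form. At stronger coupling the limit has exactly two continuous phase transitions, between which the mean field is a crystal and the contact exceeds its uniform value.
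\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Ultracold alkaline-earth-like atoms have made the number $N_f$ of fermion flavors an adjustable parameter~\cite{CazalillaRey}, and one-dimensional (1D) clouds with up to six flavors have been prepared~\cite{Pagano}. When the interaction is attractive, each added flavor allows a larger and more deeply bound molecule. The thermodynamics therefore depends strongly on $N_f$.

Hoffman, Loheac, Porter, and Drut~\cite{HLPD} studied this dependence with lattice Monte Carlo calculations at $N_f=4$ and $6$. They found a large enhancement of the density and pressure, which they fitted with an amplitude proportional to $N_f-1$ times the coupling. They also related the virial coefficients for general $N_f$ to quantities of the SU(2) theory. The thermodynamic Bethe ansatz covers every $N_f$, but it consists of infinitely many integral equations, derived from the string hypothesis~\cite{Schlottmann,LGB}. For two flavors there are also high-order virial coefficients~\cite{HouDrut}, diagrammatic calculations~\cite{Tajima}, and, for repulsion, a finite set of integral equations~\cite{PatuKlumper}.

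For many flavors one expects mean-field theory to take over. The relevant mean-field problem is that of Peierls and Fr\"ohlich. Belokolos~\cite{Belokolos} showed that it is solved by a potential with one spectral gap, also at finite temperature (see also Ref.~\cite{BGK}), and Belokolos and Pershko~\cite{BelokolosPershko} distinguished its soliton and density-wave regimes. Similar crystals occur in the Gross-Neveu model~\cite{STU}, where they have been recovered at zero temperature from the Bethe ansatz~\cite{Melin,Benini}. We know of no proof, however, that this problem governs the SU($N_f$) gas. The closest rigorous results concern electrons coupled to selected phonon modes~\cite{BelokolosPetrina}, or finite systems whose particle number is the large parameter~\cite{LNR,Rougerie}. Here the volume is infinite, the interaction is singular, and the mean field may break translation invariance.

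In this work, we give such a proof, with a power-law error bound and with monotonicity in $N_f$. We then obtain the limiting equation of state, the exact threshold for crystallization, and the number of transitions. The one-gap form of the mean field is due to Ref.~\cite{Belokolos}. We derive it again because our results need it as an inequality against all periodic potentials, together with uniqueness and an exact criterion for the uniform phase.

We consider the Gaudin-Yang Hamiltonian
\beq
\hat H=\int dx\Big[\sum_{s=1}^{N_f}\hat\psi_s^\dagger\Big(-\frac12\frac{d^2}{dx^2}\Big)\hat\psi_s-g\sum_{s<s'}\hat n_s\hat n_{s'}\Big],
\eeq
with $\hat n_s=\hat\psi_s^\dagger\hat\psi_s$, $g>0$, and $N_f\ge2$, even or odd. All flavors have the same chemical potential $\mu$. Planck's constant $\hbar$, Boltzmann's constant, and the mass are set to one.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Many-body method, scales, and dimensionless parameters}

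We place the gas between hard walls at $x=0$ and $x=L$, at inverse temperature $\beta=1/T$. A fermion interacts with $N_f-1$ other flavors, so we compare different $N_f$ at equal values of
\beq
G=(N_f-1)g,\qquad \Lambda=\sqrt\beta\,G=(N_f-1)\lambda ,
\eeq
where $\lambda=\sqrt\beta\,g$ is the coupling used in Ref.~\cite{HLPD}. With $\mathcal Z_L=\Tr\,e^{-\beta(\hat H-\mu\hat N)}$, the pressure per flavor is
\beq
p_{N_f}(\mu,G)=\frac{P}{N_f}=\lim_{L\to\infty}\frac{\ln\mathcal Z_L}{\beta N_fL}.
\eeq
Appendix~\ref{App:A} shows that $\hat H$ is well defined and that this limit exists. In units of $T/\lambda_T$, where $\lambda_T=\sqrt{2\pi\beta}$, it depends only on $\beta\mu$, $\Lambda$, and $N_f$.

We compare the gas with free fermions in a static potential. For a smooth periodic $V$ of any period, let $k_V(E)/\pi$ be the number of states per unit length of $h_V=-\frac12 d^2/dx^2+V$ below the energy $E$. Put
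\beq
f(E)=T\ln\big(1+e^{-\beta(E-\mu)}\big),\qquad n_F(E)=-f'(E),
\eeq
and denote averages over a period by a bar. The Peierls-Fr\"ohlich functional and its supremum are
\beq
\label{Eq:J}
J[V]=\frac1\pi\int f\,dk_V-\frac{\overline{V^2}}{2G},\qquad p_\infty(\mu,G)=\sup_VJ[V].
\eeq

Our method is to reveal the flavors one at a time. Once the positions of the particles of $m$ flavors have been measured, the next flavor is in a conditional state with a definite density profile. We show that this profile accounts for the interaction energy up to a relative error of order $m^{-2/3}$, independently of $L$. Conditioning on measurements is the idea behind the de Finetti theorems of Brand\~ao and Harrow~\cite{BrandaoHarrow}. The new step is an estimate for the contact interaction that is uniform in the volume.

Throughout, $C$ denotes a positive numerical constant that may change from line to line.

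%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Results}

We first state the results for the pressure, the density, and the contact. The many-body inequalities behind them are proved in Sec.~\ref{Sec:Univ} and Appendix~\ref{App:A}. The variational problem is solved in Appendixes~\ref{App:B} and~\ref{App:C}.

\subsection{Pressure}

Our main result is that, for all $T>0$, $\mu$, and $G>0$,
\beq
\label{Eq:Main}
p_\infty(\mu,G)\;\le\;p_{N_f}(\mu,G)\;\le\;\xi\,p_\infty(\mu+\delta G^2,\,\xi G),
\qquad \delta=C_0N_f^{-2/3},\quad \xi=(1-\delta)^{-1/2}.
\eeq
Here $C_0$ is a numerical constant, independent of all parameters. The lower bound holds for every $N_f\ge2$, and the upper bound whenever $\delta<1$. The function $p_\infty$ is finite and convex in $(\mu,1/G)$, hence locally Lipschitz. It follows that
\beq
p_{N_f}=p_\infty+O(N_f^{-2/3}),
\eeq
uniformly on compact sets of $(\mu,G)$, including at the phase transitions found below.

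To evaluate $p_\infty$, take $E_1<E_2<E_3$ and the Lam\'e potential
\beq
\label{Eq:Lame}
V(x)=E_2+E_3-E_1-\alpha^2\,\mathrm{dn}^2(\alpha x|\nu),\qquad \alpha^2=2(E_3-E_1),\quad \nu=\frac{E_3-E_2}{E_3-E_1}.
\eeq
Its spectrum is $\sigma=[E_1,E_2]\cup[E_3,\infty)$, on which~\cite{MagnusWinkler,FGL}
\beq
\label{Eq:DOS}
\frac{dk_V}{dE}=\frac{E-E_*}{r(E)},\qquad r(E)^2=2\prod_{j=1}^3(E-E_j),\qquad E_*=E_1+(E_3-E_1)\frac{\eE}{\eK}.
\eeq
Here $\eK$ and $\eE$ are the complete elliptic integrals with parameter $\nu$, and $E_*$ lies in the gap. The root $r$ is negative on the lower band and positive on the upper one. With $\Sigma_1=\sum_jE_j$ and $\Sigma_2=\sum_jE_j^2$,
\beq
\label{Eq:Moments}
\overline V=\Sigma_1-2E_*,\qquad \overline{V^2}=\tfrac13\big(\Sigma_1^2+2\Sigma_2-4E_*\Sigma_1\big).
\eeq
Triples with $E_2=E_3$ or $E_1=E_2$ stand for the constant potentials $E_1$ or $E_3$, respectively. The limiting equation of state is
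\beq
\label{Eq:EoS}
p_\infty=\max_{E_1\le E_2\le E_3}\left[\frac1\pi\int_\sigma f(E)\,\frac{E-E_*}{r(E)}\,dE-\frac{\Sigma_1^2+2\Sigma_2-4E_*\Sigma_1}{6G}\right].
\eeq
The maximizing spectrum is unique. Moreover, any stationary point with $E_1<E_2<E_3$ is the maximum, so there are no metastable one-gap solutions.

The lower bound in Eq.~(\ref{Eq:Main}) is already informative for six flavors. The constant potential $V=-G\rho$ and the inequality $f\ge(\mu-E)_+$ give
\beq
p_{N_f}\ge\mu\rho+\tfrac12G\rho^2-\tfrac16\pi^2\rho^3\qquad\text{for every }\rho>0 .
\eeq
Take $N_f=6$, $\lambda=3$, and $\beta\mu=-5$, the strongest coupling and lowest fugacity quoted in Ref.~\cite{HLPD}. In units with $\beta=1$, the choice $\rho=5/2$ gives $p_6>8.6$. The ideal-gas pressure $P_0$ obeys $P_0/6\le e^{-5}/\sqrt{2\pi}<0.0027$, and so $P/P_0>3000$. The second-order virial formula~\cite{HLPD,HouDrut} gives $P/P_0\simeq1.2$ at the same point. The continuum gas is therefore far from its virial regime there.

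\subsection{Density and phase diagram}
\label{Sec:Density}

The function $p_\infty$ is continuously differentiable in $\mu$ and $G$ (Appendix~\ref{App:B}). Each $p_{N_f}$ is convex in $\mu$ and in $G$, so its one-sided derivatives converge to those of $p_\infty$. The density $n$ thus satisfies
\beq
\label{Eq:Density}
\lim_{N_f\to\infty}\frac{n}{N_f}=\frac{\partial p_\infty}{\partial\mu}=-\frac{\overline V}{G}=\frac{2E_*-\Sigma_1}{G},
\eeq
evaluated at the maximizer. The limiting density is continuous, so there is no first-order transition.

In the uniform phase $V=\mu-u$ is constant, and Eq.~(\ref{Eq:Density}) becomes
\beq
\label{Eq:Uniform}
\frac n{N_f}\to\rho_0(u),\qquad \mu=u-G\rho_0(u),\qquad \rho_0(u)=-\lambda_T^{-1}\,\mathrm{Li}_{1/2}(-e^{\beta u}).
\eeq
To decide when this phase is realized, define
\beq
\label{Eq:Chi}
\chi(\ve;u)=\int_0^1\rho_0'\big(u-(1-t^2)\ve\big)\,dt,\qquad
\tilde\chi(\ve;u)=\begin{cases}\chi(\ve;u),&\ve\ge0,\\[2pt] 3\int_0^1t^2\chi(t^2\ve;u)\,dt,&\ve<0.\end{cases}
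\eeq
For $\ve>0$, $\chi$ is the static Lindhard function at wave number $\sqrt{8\ve}$. For $\ve<0$, $\tilde\chi$ measures the gain from creating one soliton. The uniform solution~(\ref{Eq:Uniform}) is the global maximizer if and only if
\beq
\label{Eq:Criterion}
G\le G_c(u)\equiv\Big[\max_{\ve\in\mathbb R}\tilde\chi(\ve;u)\Big]^{-1}.
\eeq

The function $\rho_0'$ has a single maximum, at a point $u_*$ with $\beta u_*\simeq1.1$. We show in Appendix~\ref{App:C} that $G_c$ decreases strictly from infinity to $1/\rho_0'(u_*)$ on $u<u_*$, and increases strictly back to infinity on $u>u_*$. The threshold coupling is therefore
\beq
\label{Eq:Lc}
\Lambda_c=\frac{\sqrt{2\pi}}{\max_{z>0}\,[-\mathrm{Li}_{-1/2}(-z)]}\simeq5.6 .
\eeq

For $\Lambda\le\Lambda_c$ the uniform phase is realized at every $\mu$. For $\Lambda>\Lambda_c$ the equation $G_c(u)=G$ has two roots $u_-<u_*<u_+$, and we set $\mu_\pm=u_\pm-G\rho_0(u_\pm)$. The maximizer is then the crystal~(\ref{Eq:Lame}) for $\mu_-<\mu<\mu_+$, and it is uniform otherwise. The pressure $p_\infty$ is not analytic at $\mu_\pm$. The lower boundary is always set by soliton formation ($\ve<0$), and the upper one by a density-wave instability ($\ve>0$).

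For comparison, the couplings $1.75\le\lambda\le3$ of Ref.~\cite{HLPD} correspond to $5.25\le\Lambda\le9$ for $N_f=4$ and to $8.75\le\Lambda\le15$ for $N_f=6$. Nearly all of them lie above $\Lambda_c$. The singularities belong to the limit $N_f\to\infty$, taken after $L\to\infty$; we claim no transition at finite $N_f$.

\subsection{Tan's contact}

In the convention of Ref.~\cite{HLPD}, the contact per unit length is
\beq
\frac{\mathcal C}L=g^2\frac{\partial P}{\partial g}=\frac{N_f}{N_f-1}\,G^2\,\frac{\partial p_{N_f}}{\partial G}.
\eeq
Since $\partial p_\infty/\partial G=\overline{V^2}/(2G^2)$, we obtain
\beq
\lim_{N_f\to\infty}\frac{\mathcal C}{L}=\frac{\Sigma_1^2+2\Sigma_2-4E_*\Sigma_1}{6},\qquad
\lim_{N_f\to\infty}\frac{\langle\hat n_1(x)\hat n_2(x)\rangle}{(n/N_f)^2}=\frac{\overline{V^2}}{\overline V^{\,2}},
\eeq
where the correlation function is averaged over $x$. The last ratio equals one in the uniform phase and exceeds one in the crystal. The contact thus detects both transitions, without any need to image the density profile.

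\subsection{A universal relation for the pressure across different $N_f$}
\label{Sec:Univ}

Here we show that, at fixed $T$, $\mu$, and $G$,
\beq
\label{Eq:Mono}
p_2\ge p_3\ge p_4\ge\cdots\ge p_\infty ,
\eeq
and we prove Eq.~(\ref{Eq:Main}). In particular, the SU(2) gas with coupling $(N_f-1)g$ bounds the pressure per flavor of the SU($N_f$) gas with coupling $g$. Unlike a relation among virial coefficients, this holds at every fugacity. Equation~(\ref{Eq:Main}) also singles out $(N_f-1)\lambda$ as the scaling variable, in agreement with the fitted amplitudes of Ref.~\cite{HLPD}.

The Hilbert space is a tensor product of $N_f$ one-flavor Fock spaces. For a state invariant under permutations of the flavors, let $\cK$ and $\cN$ be the mean kinetic energy and particle number of one flavor. Let $W=\int\langle\hat n_1\hat n_2\rangle\,dx$, and let $S_m$ be the entropy of $m$ flavors, with $S_0=0$. The Gibbs variational principle reads
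\beq
\label{Eq:Gibbs}
\frac{\ln\mathcal Z_L}{\beta N_f}\ge\frac{TS_{N_f}}{N_f}-\cK+\mu\cN+\frac G2W,
\eeq
with equality in the thermal state.

By strong subadditivity~\cite{LiebRuskai}, $S_m$ is concave in $m$, so $S_m/m$ is nonincreasing. Trace out one flavor from the thermal state of $N_f\ge3$ flavors, and use the result as a trial state for $N_f-1$ flavors at the same $G$. The quantities $\cK$, $\cN$, and $W$ are unchanged, and the entropy per flavor does not decrease. This proves $p_{N_f-1}\ge p_{N_f}$.

We next identify $p_\infty$ with the Hartree pressure. For a one-flavor state $\Gamma$ with density $\rho$, put
\beq
F[\Gamma]=TS(\Gamma)-\cK(\Gamma)+\mu\cN(\Gamma)+\frac G2\int\rho^2dx .
\eeq
Write $G\rho^2/2=\max_V(-V\rho-V^2/2G)$ and maximize over $\Gamma$ first. This gives
\beq
\label{Eq:Hartree}
\sup_\Gamma F[\Gamma]=\sup_V\Big[\Tr f(h_V^{\rm wall})-\frac1{2G}\int_0^LV^2dx\Big],
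\eeq
where $h_V^{\rm wall}$ has Dirichlet boundary conditions. The potential $V=-G\rho$ is continuous and vanishes at the walls. It therefore suffices to take smooth $V$ that vanish near the walls, and we extend these with period $L$. The $j$th Dirichlet eigenvalue lies at or above the top of the $j$th band~\cite{MagnusWinkler}, and each band holds $1/L$ states per unit length. Since $f$ decreases, the bracket is at most $LJ[V]$. Hence
\beq
\label{Eq:Fbound}
F[\Gamma]\le L\,p_\infty(\mu,G)\qquad\text{for all }\Gamma\text{ and }L .
\eeq
Conversely, for a fixed periodic $V$, the bracket divided by $L$ tends to $J[V]$. Product states $\Gamma^{\otimes N_f}$ in Eq.~(\ref{Eq:Gibbs}) then give $p_{N_f}\ge p_\infty$.

For the upper bound, take the thermal state and measure the positions of all particles of flavors $1,\dots,m$, where $0\le m<N_f$. Let $\Gamma_m$ be the conditional state of flavor $m+1$, let $\rho_m$ be its density, and let $\Ex$ denote the average over outcomes. A measurement on one party cannot increase the mutual information~\cite{Lindblad}. Thus $S_m+S_1-S_{m+1}\ge S_1-\Ex S(\Gamma_m)$, and summing over $m$ gives
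\beq
\label{Eq:Chain}
S_{N_f}\le\sum_{m=0}^{N_f-1}\Ex S(\Gamma_m).
\eeq
Also $\Ex\,\cK(\Gamma_m)=\cK$ and $\Ex\,\cN(\Gamma_m)=\cN$. The key estimate, proved in Appendix~\ref{App:A}, is
\beq
\label{Eq:Key}
v_m\equiv W-\Ex\int\rho_m^2\,dx\le C\,(m+1)^{-2/3}\sqrt{\cN\cK}.
\eeq
For a suitable $C_0$, it implies
\beq
\frac G2\sum_{m=0}^{N_f-1}v_m\le CN_f^{1/3}G\sqrt{\cN\cK}\le N_f\,\delta\,(\cK+G^2\cN).
\eeq
Inserting this and Eq.~(\ref{Eq:Chain}) into the equality case of Eq.~(\ref{Eq:Gibbs}), we find
\beq
T\ln\mathcal Z_L\le\sum_{m=0}^{N_f-1}\Ex\Big[TS(\Gamma_m)-(1-\delta)\cK(\Gamma_m)+(\mu+\delta G^2)\cN(\Gamma_m)+\frac G2\int\rho_m^2dx\Big].
\eeq
Stretching all lengths by $\xi$ turns the bracket into $F$ on an interval of length $\xi L$, with parameters $\mu+\delta G^2$ and $\xi G$. By Eq.~(\ref{Eq:Fbound}), it is at most $\xi L\,p_\infty(\mu+\delta G^2,\xi G)$. This proves Eq.~(\ref{Eq:Main}).

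%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Summary and Conclusions}

We have obtained the equation of state and the contact of the attractive 1D SU($N_f$) Fermi gas at large $N_f$, for all temperatures and chemical potentials. At fixed $(N_f-1)g$, the pressures per flavor form a monotone sequence. It starts at the SU(2) gas and converges to Eq.~(\ref{Eq:EoS}) with an error $O(N_f^{-2/3})$. For $(N_f-1)\lambda>\Lambda_c$ the limit has exactly two transitions. The strong enhancement reported in Ref.~\cite{HLPD} occurs mostly in this range of couplings.

Two questions remain open. We expect the true error to be of order $1/N_f$, as Gaussian fluctuations suggest, but we have not proved this. We have also not computed $C_0$. For $N_f=4$ and $6$, the usable statements are therefore the bounds $p_\infty\le p_6\le p_4\le p_2$, which any continuum calculation or measurement must satisfy.

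%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix
\section{Control of the approach to the large-$N_f$ limit}
\label{App:A}

In this section we prove Eq.~(\ref{Eq:Key}) for any flavor-symmetric state with $0<\cN,\cK<\infty$. All wave functions are extended by zero outside $[0,L]$. Let $n_s(x)$ be the sum of delta functions at the measured positions of flavor $s$. The $n_s$ are exchangeable random measures, and
\beq
\rho_m=\Ex[\,n_s\,|\,n_1,\dots,n_m]\qquad\text{for every }s>m .
\eeq
For a random function $A$ we write $\|A\|_p^p=\Ex\int|A|^pdx$.

\subsection{Kinetic energy bounds}

Every one-flavor state obeys the Lieb-Thirring inequality $\int\rho^3\le C\cK(\Gamma)$~\cite{LiebThirring} and the Hoffmann-Ostenhof inequality $\int[(\sqrt\rho)']^2\le2\cK(\Gamma)$~\cite{HO}. By H\"older's inequality,
\[
\int|\rho'|^{3/2}\le2^{3/2}\Big(\int\rho^3\Big)^{1/4}\Big(\int[(\sqrt\rho)']^2\Big)^{3/4}\le C\cK(\Gamma).
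\]
Both bounds are linear in the kinetic energy, so averaging over outcomes gives
\beq
\label{Eq:LT}
\|\rho_m\|_3\le C\cK^{1/3},\qquad\|\rho_m'\|_{3/2}\le C\cK^{2/3}.
\eeq

Choose a length $\ell=\eta\sqrt{\cN/\cK}$ with $0<\eta\le1$, and let $c_s(x)$ count the particles of flavor $s$ in $[x-\ell,x+\ell]$. Then $\|c_s\|_1=2\ell\cN$. We use the Pauli principle locally, as in Ref.~\cite{DysonLenard}. Filling the Neumann levels shows that $j$ identical fermions in this window have kinetic energy at least
\[
\frac{\pi^2}{8\ell^2}\sum_{i=0}^{j-1}i^2\ge\frac{\pi^2(j-1)_+^3}{24\ell^2}.
\]
The kinetic energy in the window, integrated over $x$, is $2\ell\cK$. Since $c_s$ takes integer values, it follows that
\beq
\label{Eq:Counts}
\|(c_s-1)_+\|_3^3\le C\ell^3\cK=C\eta^2\ell\cN,\qquad \|c_s\|_p^p\le C\ell\cN\quad(1\le p\le3).
\eeq

We split the delta function as $\delta(x)=\phi(x)+\theta'(x)$, where $\phi(x)=\ell^{-1}(1-|x|/\ell)_+$ and $\theta$ vanishes outside $[-\ell,\ell]$. Then $|\theta|\le1/2$, and
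\beq
\phi*n_s\le c_s/\ell,\qquad|\theta*n_s|\le c_s/2 .
\eeq
The derivative in $\theta'$ will be moved onto the density, in the manner of Lieb and Yamazaki~\cite{LiebYamazaki}.

\subsection{Stability}

Let $W(y)=\Ex\int\rho_1(x+y)\,n_1(x)\,dx$ be the density of pairs of two given flavors at separation $y$, so that $W(0)=W$. Using the splitting with $\eta=1$, we get
\beq
\label{Eq:Wy}
W(y)\le\|\rho_1\|_3\,\|\phi*n_1\|_{3/2}+\|\rho_1'\|_{3/2}\,\|\theta*n_1\|_3\le C\sqrt{\cN\cK}.
\eeq
Any state can be averaged over flavor permutations without changing its kinetic energy, interaction energy, or particle number. Equation~(\ref{Eq:Wy}) therefore bounds the interaction by an arbitrarily small multiple of the kinetic energy plus a multiple of $\hat N$.

This defines $\hat H$ as a quadratic form. Comparison with an ideal gas gives $\ln\mathcal Z_L=O(L)$, and it shows that $\cK$, $\cN$, and all $S_m$ are finite in the thermal state. Inserting a wall gives $\mathcal Z_{L+L'}\ge\mathcal Z_L\mathcal Z_{L'}$, so the pressure exists.

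\subsection{Proof of the key estimate}

Equation~(\ref{Eq:Wy}) covers $m=0$. By Jensen's inequality $\Ex\int\rho_m^2$ is nondecreasing in $m$, so $v_m$ is nonincreasing. It is thus enough to treat $1\le m\le N_f/2$, and for these $m$ we take $\eta=m^{-1/3}$.

Let $n^{(m)}=m^{-1}\sum_{s\le m}n_s$ and $(A,A')=\int A\,(\phi*A')\,dx$. Exchangeability gives $W=\Ex\int\rho_m\,n^{(m)}dx$, and hence
\beq
\label{Eq:Split}
v_m=\Ex\big(\rho_m,\,n^{(m)}-\rho_m\big)-\Ex\int\rho_m'\;\theta*\big(n^{(m)}-\rho_m\big)\,dx .
\eeq

Consider the first term. The kernel $\phi$ is the self-convolution of a normalized box of width $\ell$. The form $(\cdot,\cdot)$ is therefore positive semidefinite, and $w_1\equiv\Ex(n_1,n_1)\le\|c_1\|_2^2/\ell^2$. With $w_2\equiv\Ex(n_1,n_2)\ge0$, we have $\Ex(\rho_m,n^{(m)})=w_2$ and $\Ex(n^{(m)},n^{(m)})=w_2+(w_1-w_2)/m$. Expanding $\Ex(n^{(m)}-\rho_m,n^{(m)}-\rho_m)\ge0$ gives
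\beq
\label{Eq:Low}
\Ex\big(\rho_m,\,n^{(m)}-\rho_m\big)\le\frac{w_1}m\le\frac{C\cN}{m\ell}=\frac{C}{m\eta}\sqrt{\cN\cK}.
\eeq

For the second term we compare with $m$ unmeasured flavors. The difference $n^{(m)}-\rho_m$ is the conditional expectation, given $n_1,\dots,n_m$, of
\[
d=\frac1m\sum_{s=1}^m(n_s-n_{m+s}).
\]
Swapping flavors $s$ and $m+s$ reverses the sign of one summand and leaves the joint distribution unchanged. We may therefore insert independent random signs. Jensen's inequality and Khintchine's inequality, applied at each $x$, give
\beq
\label{Eq:Khin}
\big\|\theta*(n^{(m)}-\rho_m)\big\|_3^3\le\|\theta*d\|_3^3\le Cm^{-3/2}\,\Ex\int Q^{3/2}dx,\qquad Q=\frac1{2m}\sum_{s=1}^{2m}c_s^2 .
\eeq

Now $Q\le2Q_1+2Q_2$, where $Q_1$ and $Q_2$ are the averages of $\min(c_s,1)$ and $(c_s-1)_+^2$ over $s\le2m$. Convexity and Eq.~(\ref{Eq:Counts}) give $\Ex\int Q_2^{3/2}\le C\eta^2\ell\cN$. For $Q_1$ we have $\Ex\int Q_1\le2\ell\cN$. Using Eq.~(\ref{Eq:Wy}) and $1/m\le\eta$, we also have
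\beq
\Ex\int Q_1^2\le\frac{\ell\cN}m+\Ex\int c_1c_2=\frac{\ell\cN}m+\int(2\ell-|y|)_+W(y)\,dy\le C\eta\,\ell\cN .
\eeq
The Cauchy-Schwarz inequality then yields $\Ex\int Q^{3/2}\le C\eta^{1/2}\ell\cN$. By Eqs.~(\ref{Eq:LT}) and~(\ref{Eq:Khin}), the second term of Eq.~(\ref{Eq:Split}) is at most
\beq
\label{Eq:High}
C\,\cK^{2/3}m^{-1/2}\big(\eta^{1/2}\ell\cN\big)^{1/3}=C\,(\eta/m)^{1/2}\sqrt{\cN\cK}.
\eeq
For $\eta=m^{-1/3}$, both~(\ref{Eq:Low}) and~(\ref{Eq:High}) equal $Cm^{-2/3}\sqrt{\cN\cK}$. This proves Eq.~(\ref{Eq:Key}).

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Derivation of the limiting pressure formula}
\label{App:B}

In this section we maximize $J$ among constants and Lam\'e potentials, and then show that no other potential does better. The signed comparison formula that we use is in the spirit of the variational conditions of Lax and Levermore~\cite{LaxLevermore}. The counting of zeros is the variation-diminishing property of the Laplace transform~\cite{Karlin}.

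We need the following facts about smooth periodic $V$~\cite{Marchenko}. The complex quasimomentum $q_V=k_V+i\gamma_V$ is analytic for $\mathrm{Im}\,E>0$ and continuous up to the real axis. There the Lyapunov exponent $\gamma_V$ is zero on the spectrum and positive off it. Uniformly on a sequence of semicircles whose radii tend to infinity,
\beq
\label{Eq:Asym}
q_V(E)=\sqrt{2E}\,\Big[1-\frac{\overline V}{2E}-\frac{\overline{V^2}}{8E^2}+o(E^{-2})\Big].
\eeq
For a Lam\'e potential $dq_V/dE=(E-E_*)/r$, and comparison with Eq.~(\ref{Eq:Asym}) gives Eq.~(\ref{Eq:Moments}).

\subsection{A comparison identity}

Let $V_0$ be a Lam\'e potential or a constant, with spectrum $\sigma$. In the first case, take $r$ from Eq.~(\ref{Eq:DOS}) and set $\zeta=0$. In the second, take $r=\sqrt{2(E-V_0)}$ and $\zeta=2/G$. In both cases $r$ is analytic in the upper half plane and positive for large real $E$. It is real on $\sigma$ and imaginary on the rest $\sigma^c$ of the real axis. Define
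\begin{align}
\Psi(E)&=r(E)\Big[\zeta+\frac1\pi\int_\sigma\frac{n_F(E')\,dE'}{r(E')(E'-E)}\Big],\\
B(E)&=\zeta+\frac1\pi\int_\sigma\frac{D(E,E')}{r(E')}\,dE',\qquad D(E,E')=\frac{n_F(E')-n_F(E)}{E'-E}.
\end{align}
The function $B$ is real analytic. Cauchy's formula gives $\pi^{-1}\int_\sigma dE'/[r(E')(E'-E)]=i/r(E)$, so $\Psi=in_F+rB$ on the real axis. Since $n_F$ is analytic in a strip and decays exponentially,
\[
\Psi=\sqrt{2E}\,\big[a+b/E+O(E^{-2})\big]
\]
uniformly at infinity, with real $a$ and $b$. On each component of $\sigma^c$, let $M$ be the function with $M'=B\,\mathrm{Im}\,r$ that vanishes at the right endpoint.

Let $V$ be any smooth periodic potential, and let $\Delta$ denote the difference between a quantity for $V$ and the same quantity for $V_0$. On the semicircles,
\[
\Psi\,\Delta q=-a\,\Delta\overline V-\frac1E\Big(\frac a4\Delta\overline{V^2}+b\,\Delta\overline V\Big)+o(1/E).
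\]
We integrate $\Psi\,\Delta q$ around the half disks and take the imaginary part, to which the constant term does not contribute. Using $\int f\,dk_V=\int n_Fk_V\,dE$, we obtain
\beq
\label{Eq:Identity}
\Delta J=\Big(\frac a4-\frac1{2G}\Big)\Delta\overline{V^2}+b\,\Delta\overline V-\frac1\pi\int_\sigma rB\,\gamma_V\,dE-\frac1\pi\int_{\sigma^c}M'\,\Delta k\,dE .
\eeq
Suppose now that
\beq
\label{Eq:Stationary}
a=2/G,\qquad b=0,\qquad M(E_2)=0,
\eeq
where the last condition applies only if $V_0$ has a gap. An integration by parts gives
\beq
\label{Eq:Signed}
J[V]-J[V_0]=-\frac1\pi\int_\sigma rB\,\gamma_V\,dE+\frac1\pi\int_{\sigma^c}M\,dk_V .
\eeq
Both $\gamma_V$ and $dk_V$ are nonnegative. Hence $V_0$ is a global maximizer if, in addition,
\beq
\label{Eq:Signs}
rB\ge0\ \text{ on }\sigma,\qquad M\le0\ \text{ on }\sigma^c .
\eeq

\subsection{Existence of a best potential in the Lam\'e family}

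The Lieb-Thirring inequality gives $-\int V\rho\le\cK/2+C\int|V|^{3/2}$. The first term of $J$ is therefore at most a $V$-independent constant plus $C\,\overline{|V|^{3/2}}$. Thus $p_\infty$ is finite, and $\overline{V^2}$ is bounded along any sequence on which $J$ is bounded below.

Take a maximizing sequence of triples, and pass to a subsequence on which $\overline V\to V_\infty$ and $\nu$ converges. If $\alpha$ stays bounded, so do the $E_j$. A limit point is then a maximizer, because the bracket in Eq.~(\ref{Eq:EoS}) is continuous on $E_1\le E_2\le E_3$.

If $\alpha\to\infty$, the variance of $\alpha^2\mathrm{dn}^2$ can stay bounded only if $\nu\to0$ or $\nu\to1$.
\begin{itemize}
\item For $\nu\to0$ the variance behaves as $\alpha^4\nu^2/8$. Then $\overline V-E_1=O(\alpha^2\nu^2)\to0$, and the gap moves to $+\infty$.
\item For $\nu\to1$ it behaves as $2\alpha^4/(3\eK)$. Then $E_3-\overline V=O(\alpha^2/\eK)\to0$. The lower band holds $\alpha/(2\eK)$ states per unit length, so it contributes $O(\alpha^3/\eK)\to0$ to $J$.
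\end{itemize}
In both cases Eq.~(\ref{Eq:DOS}) shows that $\int f\,dk_V$ and $\int n_F\,dk_V$ tend to their values for the constant $V_\infty$. Since $\overline{V^2}\ge\overline V^{\,2}$, this constant is a maximizer, and the variance tends to zero. A maximizer $V_0$ within the family therefore exists in every case.

\subsection{The case of an open gap}

Suppose that $V_0$ has $E_1<E_2<E_3$ and is stationary within the family. Let $k_*=\pi\alpha/(2\eK)$ be the value of the quasimomentum in the gap, and move the edges by $O(t)$. On $\sigma$, $\gamma_V$ vanishes except within $O(t)$ of an edge. Away from such neighborhoods, $\Delta k$ equals $\Delta k_*$ in the gap and zero below the spectrum. Within them, $r$, $\gamma_V$, and $\Delta k$ are all $O(t^{1/2})$. Equation~(\ref{Eq:Identity}) thus becomes
\beq
\Delta J=\Big(\frac a4-\frac1{2G}\Big)\Delta\overline{V^2}+b\,\Delta\overline V+\frac{M(E_2)}\pi\Delta k_*+O(t^2).
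\eeq

In terms of the nome $\mathsf q$ of $\nu$, the Fourier series of $\mathrm{dn}^2$ gives
\beq
V-\overline V=-8k_*^2\sum_{j\ge1}\frac{j\,\mathsf q^j}{1-\mathsf q^{2j}}\cos(2jk_*x).
\eeq
At fixed $k_*$, the variance has a positive derivative in $\mathsf q$. Hence $(\overline V,\overline{V^2},k_*)$ are local coordinates on the family, and stationarity implies Eq.~(\ref{Eq:Stationary}).

The signs~(\ref{Eq:Signs}) now follow automatically. The Fermi function satisfies
\beq
\label{Eq:Laplace}
D(E,E')=-n_F(E)\,[1-n_F(E')]\int_0^\beta e^{\tau(E-E')}d\tau ,
\eeq
and therefore
\beq
\frac{B(E)}{n_F(E)}=-\int_0^\beta e^{\tau E}\omega(\tau)\,d\tau,\qquad
\omega(\tau)=\frac1\pi\int_\sigma\frac{e^{-\tau E'}[1-n_F(E')]}{r(E')}\,dE' .
\eeq
On $\sigma$, $r(E')$ has the sign of $E'-E_*$, so $e^{\tau E_*}\omega(\tau)$ is strictly decreasing. The condition $M(E_2)=0$ forces $B$ to vanish somewhere in the gap. Thus $\omega$ must change sign, and it does so once, from positive to negative, at some $\tau_0\in(0,\beta)$. Then
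\beq
\frac d{dE}\Big[e^{-\tau_0E}\frac{B(E)}{n_F(E)}\Big]=-\int_0^\beta(\tau-\tau_0)\,e^{(\tau-\tau_0)E}\omega(\tau)\,d\tau>0 .
\eeq
So $B$ is negative to the left of its zero in the gap and positive to the right.

It follows that $rB>0$ inside both bands. In the gap $\mathrm{Im}\,r>0$, so $M$ first decreases and then increases between two zeros, and $M<0$. Below $E_1$ we have $\mathrm{Im}\,r<0$ and $B<0$, so $M$ increases to zero, and again $M<0$. Hence $V_0$ is a global maximizer.

\subsection{The case of a constant}

For a constant $V_0=\mu-u$ we have $a=2/G$ and $b=-V_0/G-\rho_0(u)$. The condition $b=0$ is Eq.~(\ref{Eq:Uniform}), and it expresses stationarity among constants. If $V_0$ is a maximizer within the family, Eq.~(\ref{Eq:Signed}) therefore holds.

Suppose that $B<0$ on an interval of $\sigma$. Choose a Lam\'e potential $V$ with $E_1=V_0$ and with its gap inside that interval. The second integral in Eq.~(\ref{Eq:Signed}) vanishes, and $J[V]>J[V_0]$, which is a contradiction. Suppose instead that $M>0$ on an interval below $V_0$. Choose $E_3=V_0$ and put the lower band inside that interval. Now the first integral vanishes, and again $J[V]>J[V_0]$.

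Thus a constant is a maximizer within the family if and only if $b=0$ and Eq.~(\ref{Eq:Signs}) holds, and it is then a global maximizer. This completes the proof of Eq.~(\ref{Eq:EoS}).

\subsection{Uniqueness and differentiability}

If $V$ is a second maximizer, both integrals in Eq.~(\ref{Eq:Signed}) vanish. The function $B$ is analytic and not identically zero, so $rB$ and $M$ have only isolated zeros. Hence $\gamma_V=0$ on $\sigma$ and $dk_V=0$ off $\sigma$, and the two spectra coincide.

For each $V$, $J[V]$ is convex in $(\mu,1/G)$. At the maximizer, its gradient
\[
\Big(\frac1\pi\int n_F\,dk_V,\;-\frac12\overline{V^2}\Big)
\]
is a subgradient of $p_\infty$. Maximizers at converging parameters form a maximizing sequence for the limiting parameters. By the existence argument and uniqueness, this subgradient is continuous, so $p_\infty$ is continuously differentiable. Finally, stationarity under adding a constant to $V$ gives $\pi^{-1}\int n_F\,dk_V=-\overline V/G$, which is Eq.~(\ref{Eq:Density}).

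%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Derivation of the phase boundaries}
\label{App:C}

In this section we evaluate the conditions~(\ref{Eq:Signs}) for a constant $V_0=\mu-u$. Put $E=V_0+\ve$ and $E'=V_0+k^2/2$, and write
\[
D(E,E')=\int_0^1n_F'\big(E+t^2(E'-E)\big)\,2t\,dt .
\]
Rescaling $k\to k/t$ in the integral for $B$ gives
\beq
B=2\,[\,G^{-1}-\chi(\ve;u)\,],\qquad M=-\tfrac23\,(2|\ve|)^{3/2}\,[\,G^{-1}-\tilde\chi(\ve;u)\,]\quad(\ve<0).
\eeq
Equation~(\ref{Eq:Signs}) is thus equivalent to Eq.~(\ref{Eq:Criterion}).

We next show that $\chi$ and $\rho_0'$ each have a single peak. By Eq.~(\ref{Eq:Laplace}),
\[
\frac{\chi}{n_F}=\int_0^\beta e^{\tau\ve}\omega_0(\tau)\,d\tau\quad\text{with }\omega_0>0,\qquad\text{while}\qquad \frac1{n_F}=1+e^{\beta(\ve-u)} .
\]
For any constant $c$, the function $Y(\ve)=(c-\chi)/n_F$ therefore obeys
\beq
Y''-\beta Y'=\int_0^\beta\tau(\beta-\tau)\,e^{\tau\ve}\omega_0(\tau)\,d\tau>0 .
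\eeq
At a critical point of $\chi$, choose $c$ equal to the value of $\chi$ there. Then $Y=Y'=0$, and so $\chi''<0$. Every critical point is thus a strict maximum. Since $\chi$ is positive and vanishes at $\pm\infty$, there is exactly one.

Equation~(\ref{Eq:Chi}) gives $\chi'(0)=-\frac23\rho_0''(u)$ and $\chi''(0)=\frac8{15}\rho_0'''(u)$. Hence $\rho_0''=0$ implies $\rho_0'''<0$. The positive function $\rho_0'$, which vanishes at $\pm\infty$, therefore also has exactly one critical point $u_*$.

By Eq.~(\ref{Eq:Chi}), $\tilde\chi(\ve;u)$ is an average of $\rho_0'(u-\ve y)$ over $y\in(0,1)$. The probability density of $y$ depends only on the sign of $\ve$. This has three consequences.
\begin{itemize}
\item We have $\tilde\chi\le\rho_0'(u_*)$, with equality at $\ve=0$ and $u=u_*$. This gives Eq.~(\ref{Eq:Lc}).
\item Multiplying both $u-u_*\ne0$ and $\ve$ by a factor in $(0,1)$ moves every argument $u-\ve y$ toward $u_*$, and so strictly increases $\tilde\chi$. Thus $G_c$ is strictly monotone on each side of $u_*$. It is continuous because $\rho_0'$ is uniformly continuous.
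\item For $|u|>R$, the values of $y$ with $|u-\ve y|\le R$ form an interval of length at most $2R/(|u|-R)$. Taking $|u|\to\infty$ and then $R\to\infty$ shows that $G_c\to\infty$.
\end{itemize}

Wherever $G\le G_c(u)$ we have $G\rho_0'(u)\le1$, so $\mu=u-G\rho_0(u)$ increases with $u$. For $\Lambda\le\Lambda_c$ these uniform maximizers cover all real $\mu$. For $\Lambda>\Lambda_c$ they cover exactly $\mu\le\mu_-$ and $\mu\ge\mu_+$. Here $\mu_-<\mu_+$, because $\partial p_\infty/\partial\mu$ is single valued and nondecreasing, while $\rho_0(u_-)<\rho_0(u_+)$. Between $\mu_-$ and $\mu_+$ no constant is a maximizer, so the maximizer has an open gap.

For $u<u_*$ we have $\chi'(0)<0$. Then $\chi$ decreases on $\ve\ge0$, and the left derivative of $\tilde\chi$ at zero is $\frac35\chi'(0)<0$. The maximum of $\tilde\chi$ thus lies at $\ve<0$. For $u>u_*$, $\chi$ increases on $\ve\le0$ and $\chi'(0)>0$, so the maximum lies at $\ve>0$.

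In both cases the maximum exceeds $\tilde\chi(0;u)=\rho_0'(u)$, and hence $G\rho_0'(u_\pm)<1$. The uniform solution therefore continues analytically through $\mu_\pm$. The pressure $p_\infty$ equals the uniform value on one side and is strictly larger on the other, so it is not analytic there. This proves the statements of Sec.~\ref{Sec:Density}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
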